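\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[The generalized Strong Castelnuovo Lemma]{A Short Proof of the Generalized Strong Castelnuovo Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a finite set of points spanning $\PP^n$ whose minimal free resolution has a linear strand of length at least $n-1$. Confirming a conjecture of Cavaliere, Rossi and Valla, Ghezzi proved that if $X$ is not in general position, then it lies on $\PP^r\cup\PP^{n-r}$ for some $0<r<n$. We give a short proof by linear algebra. We regard a syzygy as a linear map $\varphi\colon V\to\wedge^2V$ and examine a maximal proper subspace $B$ with $\varphi(B)\subset\wedge^2B$. The same computation also yields Green's Strong Castelnuovo Lemma.
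\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix an algebraically closed field $k$, an integer $n\geq2$, and a finite set of points $X$ spanning $\PP^n=\PP^n_k$. Put $R=k[x_0,\dots,x_n]$ and $A=R/I(X)$. The linear strand of the minimal free resolution of $A$ has Betti numbers
$$a_i=a_i(X)=\dim_k[{\rm Tor}^R_i(A,k)]_{i+1}.$$
The set $X$ is in \emph{general position} if every hyperplane contains at most $n$ of its points.

For $X$ in general position, Green's Strong Castelnuovo Lemma \cite[3.c.6]{Green} states that $a_{n-1}\neq0$ exactly when $X$ lies on a rational normal curve. Other proofs and extensions can be found in \cite{Eh}, \cite{EGHP}, \cite{EP}, \cite{Y}. For the remaining sets $X$, the following statement was conjectured by Cavaliere, Rossi and Valla \cite{CRV} and proved by Ghezzi \cite{Gh}.

\begin{Theorem}\label{main}
Suppose that $X$ is not in general position and that $a_{n-1}\neq0$. Then $X\subset\PP^r\cup\PP^{n-r}$ for some $0<r<n$.
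\end{Theorem}

In \cite[Theorem 1.3]{Gh} the position of $X$ is described by two hypotheses, depending on an integer $0\leq i\leq n-2$: some $\PP^{n-i-1}$ contains $n-i+1$ points of $X$, and no $\PP^{n-i-2}$ contains $n-i$ of them. The first hypothesis alone implies that $X$ is not in general position, so Theorem~\ref{main} covers every $i$. The cases $i=0,1$ go back to \cite[4.2]{CRV}. The conjecture in its original form is the following equivalence.

\begin{Corollary}\label{full}
We have $a_{n-1}\neq0$ if and only if $X$ lies on a rational normal curve or on $\PP^r\cup\PP^{n-r}$ for some $0<r<n$.
\end{Corollary}

The purpose of this note is to give a short proof of Theorem~\ref{main}. The only earlier proof we know is Ghezzi's. It builds reducible quadrics through $X$ by several nested recursions, organized according to the monomials and binomials that occur as their factors. We work instead with the syzygy itself, written as a linear map $\varphi\colon V\to\wedge^2V$, where $V=k^{n+1}$. A linear dependence among at most $n+1$ of the points yields a proper subspace $B$ with $\varphi(B)\subset\wedge^2B$. Once $B$ is enlarged to a maximal such subspace, either the two linear spaces can be written down at once, or $B$ is a hyperplane and induction applies to it. Apart from linear algebra, we use only the exactness of the Koszul complex.

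\medskip

Section~\ref{prelim} translates the condition $a_{n-1}\neq0$ into a statement about $\varphi$. This translation is known; see Remark~\ref{credit}. The new argument is in Section~\ref{invariant}, and Theorem~\ref{main} is deduced from it in Section~\ref{mainresult}. Section~\ref{conjecture} is not needed for Theorem~\ref{main}. It proves Corollary~\ref{full} without assuming Green's lemma.

\section{Preliminaries}\label{prelim}

Let $V$ be a finite-dimensional vector space. For a linear map $\varphi\colon V\to\wedge^2V$, set
$$Z(\varphi)=\{p\in V\mid p\wedge\varphi(p)=0\}.$$
Thus $p\in Z(\varphi)$ if and only if $\varphi(p)=p\wedge u$ for some $u\in V$, which may depend on $p$. We call $\varphi$ \emph{trivial} if it is one of the maps $\tau_u\colon p\mapsto p\wedge u$ with $u\in V$ fixed.

\begin{Remark}\label{trivial}\
\begin{enumerate}
\item Replacing $\varphi$ by $\varphi-\tau_u$ changes neither $Z(\varphi)$ nor whether $\varphi$ is trivial.
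\item If $\varphi\neq0$ and $\dim\ker\varphi\geq2$, then $\varphi$ is nontrivial, because $\ker\tau_u=ku$ for $u\neq0$.
\end{enumerate}
\end{Remark}

When discussing $X$, we take $V=k^{n+1}$, so that $R_1=V^*$, and we represent the points of $X$ by nonzero vectors of $V$.

\begin{Lemma}\label{koszul}
We have $a_{n-1}\neq0$ if and only if $X\subset Z(\varphi)$ for some nontrivial linear map $\varphi\colon V\to\wedge^2V$.
\end{Lemma}

\begin{proof}
Let $e_0,\dots,e_n$ be the basis of $V$ dual to $x_0,\dots,x_n$. Write the Koszul resolution of $k$ with $\wedge^{n+1-i}V\otimes R(-i)$ in homological degree $i$, the differential being multiplication by $\sum e_j\otimes x_j$. Tensoring with $A$ and taking the part of degree $n$, we find that $[{\rm Tor}^R_{n-1}(A,k)]_n$ is the middle homology of
$$V\otimes A_0\longrightarrow\wedge^2V\otimes A_1\longrightarrow\wedge^3V\otimes A_2.$$
Since $X$ spans, $A_1=V^*$, and the middle term is ${\rm Hom}(V,\wedge^2V)$. The first arrow sends $u$ to $\tau_u$. The second sends $\varphi$ to the quadratic map $p\mapsto p\wedge\varphi(p)$, with coordinates taken modulo $I(X)$. So the boundaries are the trivial maps, and the cycles are the maps with $X\subset Z(\varphi)$.
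\end{proof}

\begin{Remark}\label{credit}
The equation $p\wedge\varphi(p)=0$ defines the syzygy scheme in the sense of Ehbauer \cite{Eh}. For the description of such syzygies by skew-symmetric matrices of linear forms, see Koh \cite{Koh} and von Bothmer \cite{vB}. When the coordinate points belong to $X$, the coordinates of $p\wedge\varphi(p)$ are, up to sign, the squarefree quadrics $F_{abc}$ of \cite{CRV} and \cite{Gh}. The idea of choosing basis vectors among the points, which we use below, comes from those papers.
\end{Remark}

\section{Invariant subspaces of a syzygy}\label{invariant}

Call a subspace $B\subset V$ \emph{invariant} if $\varphi(B)\subset\wedge^2B$. Say that a subset of $V$ \emph{splits} in $V$ if it is contained in $V_1\cup V_2$ for two proper subspaces with
$$\dim V_1+\dim V_2\leq\dim V+1.$$
This section is devoted to the following statement.

\begin{Theorem}\label{general}
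Let $\varphi\colon V\to\wedge^2V$ be a nontrivial linear map that has a proper invariant subspace of dimension at least $2$. Then $Z(\varphi)$ splits in $V$.
\end{Theorem}

We first fix notation. Suppose that $Z(\varphi)$ spans $V$, and let $B$ be maximal among the proper invariant subspaces. Choose $e_1,\dots,e_m\in Z(\varphi)$ forming a basis of a complement $E$ of $B$. We can then write
\begin{equation}\label{coeff}
\varphi(e_i)=e_i\wedge\Big(b_i+\sum_{j\neq i}c_{ij}e_j\Big),\qquad b_i\in B,\quad c_{ij}\in k,
\end{equation}
and we have the decomposition
\begin{equation}\label{decomp}
\wedge^3V=\wedge^3B\oplus(E\otimes\wedge^2B)\oplus(\wedge^2E\otimes B)\oplus\wedge^3E.
\end{equation}

\begin{Lemma}\label{key}
In this notation the following hold.
\begin{enumerate}
\item If $\emptyset\neq S\subsetneq\{1,\dots,m\}$, then $c_{ij}\neq0$ for some $i\in S$ and $j\notin S$.
\item If $p=b+\sum x_ie_i\in Z(\varphi)$ with $b\in B$, then for all $i\neq j$
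\begin{equation}\label{relation}
(c_{ij}x_i-c_{ji}x_j)\,b=x_ix_j\,(b_i-b_j).
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
If the first assertion failed, then by (\ref{coeff}) the subspace $B+\langle e_i\mid i\in S\rangle$ would be invariant, contrary to the maximality of $B$. For the second, note that
$$\varphi(p)=\varphi(b)+\sum_j x_j\,e_j\wedge b_j+\sum_{i<j}(c_{ij}x_i-c_{ji}x_j)\,e_i\wedge e_j,$$
where $\varphi(b)\in\wedge^2B$. Hence the component of $p\wedge\varphi(p)$ in $\wedge^2E\otimes B$ is
$$\sum_{i<j}(e_i\wedge e_j)\otimes\big[(c_{ij}x_i-c_{ji}x_j)\,b+x_ix_j\,(b_j-b_i)\big],$$
and it must vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We use induction on $\dim V$, the statement being vacuous for $\dim V\leq2$. Put $Z=Z(\varphi)$. If $Z$ does not span $V$, take $V_1=\langle Z\rangle$ and $V_2=0$. Otherwise enlarge the given subspace to a maximal proper invariant subspace $B$, and use the notation above. Call a vector of $Z$ \emph{mixed} if it lies in neither $B$ nor $E$. If there is no mixed vector, then $Z\subset B\cup E$ splits. So assume that there is one.

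\medskip
\noindent\emph{Case 1: the $b_i$ are not all equal}, say $z=b_1-b_2\neq0$.

Let $p=b+\sum x_ie_i$ be mixed, so that $b\neq0$ and $S=\{i\mid x_i\neq0\}$ is nonempty. For $i\in S$ and $j\notin S$, equation (\ref{relation}) reads $c_{ij}x_ib=0$, whence $c_{ij}=0$. By Lemma~\ref{key}(1), $S=\{1,\dots,m\}$. In particular $x_1x_2z\neq0$, and (\ref{relation}) for the indices $1,2$ shows that $b\in kz$. Therefore
$$Z\subset B\cup(E\oplus kz).$$
The two dimensions add up to $\dim V+1$, and $E\oplus kz$ is proper because $\dim B\geq2$. So $Z$ splits.

\medskip
\noindent\emph{Case 2: the $b_i$ are all equal.}

Replace $\varphi$ by $\varphi-\tau_{b_1}$. Since $b_1\in B$, the invariant subspaces containing $B$ are unchanged, and by (\ref{coeff}) $E$ is now invariant as well. Let $K=\ker\varphi$. It is a proper subspace, as $\varphi$ is nontrivial.

Let $p=b+e$ be mixed, with $b\in B$ and $e\in E$. The two middle components of $p\wedge\varphi(p)$ in (\ref{decomp}) are $e\otimes\varphi(b)$ and $\varphi(e)\otimes b$. Since $b$ and $e$ are nonzero, $\varphi(b)=\varphi(e)=0$. Thus every mixed vector lies in $K$. Moreover $B\oplus ke$ is invariant, so the maximality of $B$ forces $E=ke\subset K$. Hence $B$ is a hyperplane, and
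$$Z\subset B\cup K,\qquad K=K_0\oplus E,\quad\text{where }K_0=K\cap B\subsetneq B.$$

If $\dim K_0\leq1$, then $\dim B+\dim K\leq\dim V+1$, and $Z$ splits. If $\dim K_0\geq2$, then the restriction $\varphi|_B\colon B\to\wedge^2B$ is nontrivial by Remark~\ref{trivial}(2), and its kernel $K_0$ is a proper invariant subspace of $B$. By induction,
$$Z\cap B=Z(\varphi|_B)\subset B_1\cup B_2$$
for proper subspaces $B_1,B_2$ of $B$ with $\dim B_1+\dim B_2\leq\dim B+1$. Now $K_0\subset Z\cap B$, and a vector space is never the union of two proper subspaces, so we may assume that $K_0\subset B_1$. Then $K\subset B_1\oplus E$, and
$$Z\subset(B_1\oplus E)\cup B_2.$$
Since $\dim E=1$, this shows that $Z$ splits in $V$.
\end{proof}

\section{Main Result}\label{mainresult}

It remains to obtain an invariant subspace from a linear dependence. We use the familiar argument for Cartan's lemma in exterior algebra.

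\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{koszul}, $X\subset Z(\varphi)$ for some nontrivial $\varphi$. Some $n+1$ points of $X$ are linearly dependent. Choose a minimal dependent subset $p_0,\dots,p_d$ of them. Then $d\leq n$, and $d\geq2$ because the points are distinct. After rescaling,
$$p_0=p_1+\dots+p_d,$$
where $p_1,\dots,p_d$ are independent. Let $B$ be their span.

Subtracting a trivial map, we may assume that $\varphi(p_0)=0$. Write $\varphi(p_i)=p_i\wedge u_i$ for $1\leq i\leq d$, so that
$$p_1\wedge u_1+\dots+p_d\wedge u_d=0.$$
Fix $i$ and multiply this equation by all the $p_j$ with $1\leq j\leq d$ and $j\neq i$. We get $p_1\wedge\dots\wedge p_d\wedge u_i=0$, that is, $u_i\in B$. Hence $B$ is invariant, and $2\leq\dim B\leq n$.

By Theorem~\ref{general}, $X\subset V_1\cup V_2$, where each $V_i$ has dimension at most $n$ and $\dim V_1+\dim V_2\leq n+2$. Since $2n\geq n+2$, we can enlarge the $V_i$, keeping them proper, until the sum equals $n+2$. Each then has dimension at least $2$, and they define the required $\PP^r$ and $\PP^{n-r}$.
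\end{proof}

\section{Proof of the Corollary}\label{conjecture}

Rational normal curves appear when Lemma~\ref{key} is applied with $\dim B=1$. They arise in their classical parametrization by reciprocals of linear forms (see \cite[Lecture 1]{H}).

\begin{proof}[Proof of Corollary~\ref{full}]
Suppose that $a_{n-1}\neq0$ and that $X$ lies on no $\PP^r\cup\PP^{n-r}$ with $0<r<n$. By Theorem~\ref{main}, $X$ is in general position. Choose a basis $e_0,\dots,e_n$ of $V$ among the points of $X$, and a nontrivial $\varphi$ with $X\subset Z(\varphi)$ and $\varphi(e_0)=0$. Then $B=ke_0$ is invariant. Since $X$ does not split, Theorem~\ref{general} shows that $B$ is maximal among the proper invariant subspaces. So Lemma~\ref{key} applies, with $m=n$ and $b_i=\beta_ie_0$ for some $\beta_i\in k$.

Let $Y=X\setminus\{e_0,\dots,e_n\}$. By general position, no coordinate $x_i$ vanishes at a point of $Y$. Dividing (\ref{relation}) by $x_0x_ix_j$, we obtain on $Y$
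$$\frac{c_{ij}}{x_j}=\frac{c_{ji}}{x_i}+\frac{\beta_i-\beta_j}{x_0}\qquad(1\leq i,j\leq n,\ i\neq j).$$
Let $S$ be the set of those $j\in\{1,\dots,n\}$ for which there is a linear form $\ell_j(s,t)$ such that
$$1/x_j=\ell_j(1/x_0,1/x_1)\quad\text{on }Y.$$
Then $1\in S$, and if $i\in S$ and $c_{ij}\neq0$, then $j\in S$. By Lemma~\ref{key}(1), $S=\{1,\dots,n\}$. Put also $\ell_0=s$.

The forms $\ell_0,\dots,\ell_n$ are pairwise independent. Indeed, if $\lambda\ell_i+\mu\ell_j=0$ were a nontrivial relation, the hyperplane $\lambda x_j+\mu x_i=0$ would contain $X\setminus\{e_i,e_j\}$, and $X$ would lie on $\PP^{n-1}\cup\PP^1$. Let $f_j=\prod_{i\neq j}\ell_i$. At the zero of $\ell_j$, the form $f_j$ is the only one of $f_0,\dots,f_n$ that does not vanish. So these forms are a basis of the binary forms of degree $n$, and $(f_0:\dots:f_n)$ parametrizes a rational normal curve through $e_0,\dots,e_n$. This curve also contains $Y$, because $f_j(1/x_0,1/x_1)=x_j/(x_0\cdots x_n)$ on $Y$.

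\medskip

The converse is known from \cite[1.2]{CRV}, and we check it with Lemma~\ref{koszul}. If $X$ lies on the curve $(s^n:s^{n-1}t:\dots:t^n)$, let $\varphi(p)=\sum_{j<n}x_{j+1}\,e_j\wedge e_n$ for $p=\sum x_ie_i$. Then
$$p\wedge\varphi(p)=\sum_{0\leq i<j<n}(x_ix_{j+1}-x_jx_{i+1})\,e_i\wedge e_j\wedge e_n.$$
This vanishes on the curve but not identically, so $X\subset Z(\varphi)$ and $\varphi$ is nontrivial.

Finally, suppose that $X\subset V_1\cup V_2$, where $\dim V_i\geq2$ and $\dim V_1+\dim V_2=n+2$. Since $X$ spans, $V_1+V_2=V$, and $V_1\cap V_2=kz$ for some $z\neq0$. The zero map on $V_1$ and the map $\tau_z$ on $V_2$ agree on $kz$, so together they define a linear map $\varphi\colon V\to\wedge^2V$. It satisfies $V_1\cup V_2\subset Z(\varphi)$, and it is nontrivial by Remark~\ref{trivial}(2).
\end{proof}

\end{document}
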